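\documentclass[reqno]{amsart}
\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Short Proof of the Mobility Edge on the Bethe Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aggarwal and Lopatto that, on the Bethe lattice of large degree, the spectrum of the Anderson model with an unbounded potential splits into finitely many intervals that are alternately pure-point and absolutely continuous. As in their work, the spectral inputs are the criteria of Simon--Wolff and Aizenman--Warzel. The rest of the argument reduces to a contraction estimate, a choice of boundary condition, and Young's convolution inequality. We also show that the lower bound on the degree must depend on one parameter that the original statement omits.
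\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The Anderson model \cite{And58} describes a quantum particle hopping on a graph in a random potential. An energy at which its spectrum changes from pure-point to absolutely continuous is called a \emph{mobility edge}. On a regular tree, or \emph{Bethe lattice}, the diagonal resolvent entries obey a closed recursion, and Abou-Chacra, Thouless, and Anderson \cite{ATA73} used it to predict where this change occurs when the degree is large.

Both phases have long been known to exist on the tree. Localization at strong disorder or large energy is due to Aizenman and Molchanov \cite{AM93}, and absolutely continuous spectrum at weak disorder is due to Klein \cite{Kle98}. Aizenman and Warzel \cite{AW13} later showed that the spectral type is decided by the sign of the exponential growth rate of certain fractional moments, wherever that rate is nonzero. Bapst \cite{Bap14} found the large-degree asymptotics of the rate. This left open the possibility that, at each fixed degree, the rate vanishes on an interval or changes sign many times. Aggarwal and Lopatto \cite{AL25} excluded this with a monotonicity theorem, and so proved that mobility edges exist.

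The purpose of this article is to give a much shorter proof of their result.

\subsection{Results}
Let $\T$ be the infinite tree with root $0$ in which each vertex has $K \ge 2$ children, and let $\boldsymbol{A}$ be its adjacency operator. Let $\boldsymbol{V}$ be multiplication by independent random variables $(V_v)_{v \in \T}$ with common density $\rho$. Given $g>0$, we study the self-adjoint operator
\begin{equation}\label{e:H}
\bH = -t \boldsymbol{A} + \boldsymbol{V}, \qquad t = \frac{g}{K \ln K},
\end{equation}
on $\ell^2(\T)$. The next two definitions collect the hypotheses of \cite[Theorem 1.3]{AL25}.

\begin{definition}\label{d:regular}
Let $\LL>1$. A probability density $\rho$ is \emph{$\LL$-regular} if it is differentiable, satisfies
\[
\rho(x) \le \LL (1+x^2)^{-1}, \qquad |\rho'(x)| \le \LL (1+|x|)^{-1-1/\LL} \qquad \text{for all } x \in \R,
\]
is positive on $\R$ and at least $\LL^{-1}$ on $[-\LL^{-1},\LL^{-1}]$, and has finitely many critical points.
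\end{definition}

\begin{definition}\label{d:admissible}
Set $\mathcal{E} = \{E \in \R : \rho(E) = 1/(4g)\}$. The pair $(\rho,g)$ is \emph{$\LL$-admissible} if $\rho$ is $\LL$-regular,
\[
\frac{1}{4\|\rho\|_\infty} + \frac{1}{\LL} < g < \LL,
\]
and, for each $\mathfrak{E} \in \mathcal{E}$, one of the bounds $\rho' \ge \LL^{-1}$ and $\rho' \le -\LL^{-1}$ holds throughout the \emph{window} $[\mathfrak{E}-\LL^{-1}, \mathfrak{E}+\LL^{-1}]$.
\end{definition}

For an admissible pair, $\mathcal{E}$ is bounded and its points are at least $\LL^{-1}$ apart. We list them as $\mathfrak{E}_1 < \dots < \mathfrak{E}_r$, and write $W_1,\dots,W_r$ for their windows and $W$ for the union of the windows. The sign of $\rho'$ alternates from one window to the next, so the windows are disjoint. Since $\rho$ is continuous and vanishes at infinity, the \emph{gap}
\begin{equation}\label{e:gap}
\gamma = \inf_{E \notin W} \Big| \rho(E) - \frac{1}{4g} \Big|
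\end{equation}
is automatically positive.

\begin{theorem}\label{t:main}
Let $\LL>1$, and let $(\rho,g)$ be an $\LL$-admissible pair with gap $\gamma$. There is a constant $K_0(\LL,\gamma)$, nonincreasing in $\gamma$, such that for each $K \ge K_0$ one can find energies $\mathfrak{M}_1 < \dots < \mathfrak{M}_r$ with the following properties.
\begin{enumerate}
\item For every $k$, we have $|\mathfrak{M}_k - \mathfrak{E}_k| < \LL^{-1}$.
\item Let $I$ be a connected component of $\R \setminus \{\mathfrak{M}_1,\dots,\mathfrak{M}_r\}$, with left endpoint $\ell$.
\begin{enumerate}
\item When $\ell = -\infty$ or $\rho'(\ell)<0$, the spectrum of $\bH$ in $I$ is almost surely pure-point.
\item When $\rho'(\ell)>0$, the spectrum of $\bH$ in $I$ is almost surely purely absolutely continuous.
\end{enumerate}
\end{enumerate}
If $I$ is replaced by $I \cap W$ in the conclusions of \textup{(a)} and \textup{(b)}, then $K_0$ can be chosen to depend on $\LL$ alone.
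\end{theorem}

\begin{remark}\label{r:gap}
The hypotheses on $(\rho,g)$ and the conclusions are those of \cite[Theorem 1.3]{AL25}. The one difference is that the threshold is written there as $K_0(\LL)$. Taken literally, that uniformity is false: a local maximum of $\rho$ just below the level $1/(4g)$ produces absolutely continuous spectrum far from $\mathcal{E}$. We prove this in Appendix~\ref{s:example}. A lower bound on $\gamma$ is used implicitly in \cite[Section 2.6]{AL25}, where every energy with $\rho(E)$ close to $1/(4g)$ is taken to be close to $\mathcal{E}$.

Our threshold depends only on $\LL$ whenever $\gamma \ge \LL^{-2}$. This inequality holds for every unimodal $\rho$. It also holds for any given admissible pair after $\LL$ is enlarged, which preserves admissibility.
\end{remark}

\subsection{Related Works}
Liu and Lopatto \cite{LL26} transferred the theorem of \cite{AL25} to random regular graphs with Gaussian disorder. In the different regime of fixed degree and weak disorder, Drogin and Smart \cite{DS25} determined the spectral type outside small neighborhoods of the expected edges. Short proofs of weak-disorder delocalization inside the spectrum of the adjacency operator appear in \cite{JLW26,JL26}. We know of no proof of the sharp transition other than that of \cite{AL25}.

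Our overall plan is taken from \cite{AL25}: attach a growth rate to a real solution of the self-consistent equation, show that it decides the spectral type, and show that it inherits the monotonicity of $\rho$. Lemma~\ref{l:density} and Proposition~\ref{p:monotone} are versions of statements proved there. Proposition~\ref{p:asymptotic} is in substance due to Bapst \cite{Bap14}, as are the ideas of proving delocalization by contradiction and of treating localization with real resolvents in finite volume. The recursion \eqref{e:transfer} is the transfer operator of \cite{ATA73,Bap14}. We also borrow two general devices: Lindeberg's replacement method \cite{Lin22}, and the construction of a stationary recursion on a tree by placing independent copies of a fixed point at the leaves (see \cite{AB05}).

No result of \cite{AL25} or \cite{Bap14} is used below. Apart from textbook facts, we quote only the spectral criteria in Lemma~\ref{l:criteria}, which \cite{AL25} also quotes.

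\subsection{Proof Ideas}
Three observations account for the shortening.

\subsubsection{Contraction}
At a real energy, the self-consistent equation is a contraction on densities in $L^1 \cap L^\infty$, with constant $O(Kt) = O(1/\ln K)$. Existence, uniqueness, and Lipschitz dependence on the energy follow together. This replaces \cite[Section 7 and Appendix C.1]{AL25}.

\subsubsection{Stationary Boundary Conditions}
We truncate the tree and use the real solution as a random potential on the leaves. The fractional moments of the truncated operator are then given exactly by a one-dimensional expression that does not depend on the depth of the truncation. Truncations converge to $\bH$ whatever their boundary condition, so Fatou's lemma gives localization whenever these moments are summable. This replaces the continuity and bootstrap arguments of \cite[Section 2.5 and Appendices A, B, and C.2]{AL25}.

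\subsubsection{Changing One Site at a Time}
The one-dimensional expression is a negative moment of a tridiagonal determinant with independent diagonal entries. As a function of the density $f$ of any one entry, it equals
\[
\int f \, d(\sigma * \mu * \mu'),
\]
where $\sigma(dx) = |x|^{-s}dx$, and $\mu$ and $\mu'$ describe the parts of the matrix on the two sides of that entry. For $s$ near $1$, the mass of each of these measures near the origin exceeds the $L^{3/2}$ norm of its remainder by a factor of order at least $\ln K$. Young's inequality then shows that the moment increases when $f$ increases near the origin. Changing the energy at one site after another gives strict monotonicity, with an explicit rate. No eigenfunction is constructed or estimated, so this replaces \cite[Sections 5 and 8--10]{AL25}.

\section{Proof Outline}\label{s:outline}

Sections~\ref{s:notation} and~\ref{s:resolvent} fix notation and record two resolvent identities. Section~\ref{s:criteria} states the results that we quote. In Section~\ref{s:rate} we define a growth rate $\lambda(E)$ and state three propositions about it. Theorem~\ref{t:main} is deduced from them in Section~\ref{s:mainproof}.

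\subsection{Notation and Conventions}\label{s:notation}
From now on, $\rho$ is $\LL$-regular, $g \in (\LL^{-1},\LL)$, and $t$ is given by \eqref{e:H}. The phrase ``for large $K$'' refers to a threshold that depends only on $\LL$. For a function $h$ on $\R$, we set
\[
\|h\| = \max\big(\|h\|_1, \|h\|_\infty\big), \qquad (\tau_y h)(x) = h(x+y).
\]
Note that $\|h\|_q \le \|h\|$ for every $q \in [1,\infty]$. Let $\mathcal{P}$ be the set of probability densities $p$ with $\|p\| \le \LL$. It is complete in this norm and contains every mixture of translates of $\rho$.

For a vertex $v$, we write $|v|$ for its distance to the root, $v_-$ for its parent, $\mathbb{D}(v)$ for its set of children, and $\T_v$ for the subtree formed by $v$ and its descendants. Finally, $D(x_1,\dots,x_n)$ is the determinant of the tridiagonal matrix with diagonal entries $x_1,\dots,x_n$ and all entries next to the diagonal equal to $-t$.

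\subsection{Resolvent}\label{s:resolvent}
For $\Im z>0$, let $R_{vw}(z) = \langle \delta_v, (\bH-z)^{-1}\delta_w\rangle$. Let $\Gamma_v(z)$ be the $(v,v)$ entry of the resolvent of the restriction of $\bH$ to $\T_v$, so that $\Gamma_0 = R_{00}$. The Schur complement formula gives
\begin{equation}\label{e:schur}
\Gamma_v^{-1} = V_v - z - t^2 \sum_{w \in \mathbb{D}(v)} \Gamma_w.
\end{equation}
The Schur complement onto a path $\mathfrak{p} = (v_0,\dots,v_L)$ starting at $v_0 = 0$ is a tridiagonal matrix, and Cramer's rule yields
\begin{equation}\label{e:path}
R_{0v_L} = \frac{t^L}{D(X_0,\dots,X_L)}, \qquad X_j = V_{v_j} - z - t^2 \sum_{w \in \mathbb{D}(v_j) \setminus \mathfrak{p}} \Gamma_w.
\end{equation}
The $X_j$ are independent, since they involve the potential on disjoint sets of vertices, and $X_L = \Gamma_{v_L}^{-1}$. Both identities hold on finite trees as well.

A real argument $E$ denotes the limit along $z = E+\iu\eta$ as $\eta \downarrow 0$. By the boundary theory of Herglotz functions and Fubini's theorem, for almost every $E$ the following holds almost surely: all $R_{vw}(E)$ and $\Gamma_v(E)$ exist and are finite, and all $R_{vv}(E)$ and $\Gamma_v(E)$ are nonzero. We call such energies \emph{typical}.

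\subsection{Localization and Delocalization Criteria}\label{s:criteria}
The first part of the next lemma is the Simon--Wolff criterion \cite{SW86}; see also \cite[Theorem 5.7]{AW15}. The second is \cite[Proposition 2.2]{AW13}. The third is the resonant delocalization theorem \cite[Theorem 2.5]{AW13}, with the existence of the limits supplied by \cite[Theorem 3.2]{AW13}.

\begin{lemma}[\cite{SW86,AW13}]\label{l:criteria}
Let $I \subset \R$ be an interval.
\begin{enumerate}
\item Suppose that for every $v$ and almost every $E \in I$, we have $\lim_{\eta \downarrow 0} \sum_{u} |R_{vu}(E+\iu\eta)|^2 < \infty$ almost surely. Then the spectrum of $\bH$ in $I$ is almost surely pure-point.
\item Suppose that for every $v$ and almost every $E \in I$, we have $\Im R_{vv}(E)>0$ almost surely. Then the spectrum of $\bH$ in $I$ is almost surely purely absolutely continuous.
\item For almost every $E$, the limits
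\[
\varphi(s;E) = \lim_{L \to \infty} \frac{1}{L} \ln \E\bigg[ \sum_{|v|=L} |R_{0v}(E)|^s \bigg] \quad (0<s<1), \qquad \varphi(1;E) = \lim_{s \uparrow 1} \varphi(s;E)
\]
exist. For almost every $E$ with $\varphi(1;E)>0$, we have $\Im R_{00}(E)>0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{remark}
The operator in \cite{AW13} is $\boldsymbol{A}+t^{-1}\boldsymbol{V}$, which is conjugate to $t^{-1}\bH$ by the signs $(-1)^{|v|}$, and the function $\varphi$ there is ours minus $\ln K$. That paper requires $\rho$ to be bounded, to be bounded below on compact sets, and to have a finite moment of some positive order. These properties are clear from Definition~\ref{d:regular}. It also requires $\rho(x)$ to be at most a constant times the average of $\rho$ over $[x-\nu,x+\nu]$, uniformly in $x \in \R$ and $\nu \in (0,1]$. This holds on compact sets by positivity. It holds for large $|x|$ with constant $2$, since $\rho$ is monotone beyond its outermost critical points.
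\end{remark}

\subsection{Growth Rate}\label{s:rate}
The real form of \eqref{e:schur}, written for $U = \Gamma^{-1}$, is the distributional equation
\begin{equation}\label{e:rde}
U \overset{d}{=} V_0 - E - \sum_{i=1}^K \frac{t^2}{U_i},
\end{equation}
where $U_1,\dots,U_K$ are copies of $U$, independent of each other and of $V_0$. The following lemma is proved in Section~\ref{s:contraction}.

\begin{lemma}\label{l:rde}
For large $K$ and every $E \in \R$, exactly one probability law on $\R \setminus \{0\}$ solves \eqref{e:rde}. It has a continuous density $p_E \in \mathcal{P}$.
\end{lemma}

\begin{definition}\label{d:rate}
Let $\rho_E$ be the density of $V_0 - E - \sum_{i=1}^{K-1} t^2/U_i$, where the variables are independent and each $U_i$ has density $p_E$. For $s \in (0,1)$ and independent real random variables $X_1,\dots,X_n$ with densities $f_1,\dots,f_n$, set
\[
Z_s(f_1,\dots,f_n) = \E\big[ |D(X_1,\dots,X_n)|^{-s} \big].
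\]
We then define
\[
\Phi_L(s;E) = (Kt^s)^L \, Z_s(\underbrace{\rho_E,\dots,\rho_E}_{L}, p_E), \qquad
\lambda(E) = \liminf_{s \uparrow 1} \, \limsup_{L \to \infty} \, \Phi_L(s;E)^{1/L}.
\]
\end{definition}

The first proposition, proved in Section~\ref{s:spectral}, says that $\lambda$ decides the spectral type.

\begin{proposition}\label{p:spectral}
For large $K$, the following holds for every open interval $I$. If $\lambda<1$ on $I$, then the spectrum of $\bH$ in $I$ is almost surely pure-point. If $\lambda>1$ on $I$, then almost surely the spectrum contains $I$ and is purely absolutely continuous there.
\end{proposition}

The second, proved in Section~\ref{s:bounds}, approximates $\lambda$ uniformly on the whole line.

\begin{proposition}\label{p:asymptotic}
For every $\eps \in (0,1)$, there is a constant $K_1(\LL,\eps)$ such that $|\lambda(E) - 4g\rho(E)| \le \eps$ for all $K \ge K_1$ and $E \in \R$.
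\end{proposition}

The third, proved in Section~\ref{s:monotone}, is what makes the transition sharp.

\begin{proposition}\label{p:monotone}
For large $K$, the following holds. Suppose that $E_0, E, E' \in \R$ and a sign $\pm$ satisfy
\begin{equation}\label{e:uphill}
\begin{gathered}
\pm\rho' \ge \LL^{-1} \quad \text{on } [E_0-\LL^{-1},E_0+\LL^{-1}], \\
|E-E_0| \le (2\LL)^{-1}, \qquad |E'-E_0| \le (2\LL)^{-1}, \qquad \delta := \pm(E'-E) \ge 0.
\end{gathered}
\end{equation}
Then $\lambda(E') \ge \big(1+\delta/(4\LL^2)\big)\lambda(E)$.
\end{proposition}

\subsection{Proof of Main Result}\label{s:mainproof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $W_k' = [\mathfrak{E}_k - (2\LL)^{-1}, \mathfrak{E}_k + (2\LL)^{-1}]$. At points of $W_k$ outside the interior of $W_k'$, we have $|4g\rho-1| \ge 2g\LL^{-2} > \LL^{-3}$. Proposition~\ref{p:asymptotic} with $\eps = \LL^{-3}$ shows that, for large $K$, the function $\lambda-1$ is nonzero at these points and has the sign of $4g\rho-1$.

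Suppose that $\rho$ increases on $W_k$. Then $\lambda<1$ at the left endpoint of $W_k'$, so we may set
\[
\mathfrak{M}_k = \sup\{E \in W_k' : \lambda(E)<1\}.
\]
By Proposition~\ref{p:monotone}, $\lambda$ is nondecreasing on $W_k'$, so $\lambda(E)<1$ for $E \in W_k'$ with $E<\mathfrak{M}_k$. If $E' \in W_k'$ and $E'>\mathfrak{M}_k$, choose $E \in (\mathfrak{M}_k,E')$. Then $\lambda(E) \ge 1$, and the same proposition gives $\lambda(E')>1$. A window on which $\rho$ decreases is treated symmetrically. In both cases $\mathfrak{M}_k \in W_k'$, which proves (1), and
\begin{equation}\label{e:sign}
\operatorname{sgn}\big(\lambda(E)-1\big) = \operatorname{sgn}\big(\rho'(\mathfrak{M}_k)(E-\mathfrak{M}_k)\big) \qquad \text{for } E \in W_k \setminus \{\mathfrak{M}_k\}.
\end{equation}
The signs of the $\rho'(\mathfrak{M}_k)$ alternate, starting with a positive one. Thus Proposition~\ref{p:spectral} gives (2) on $I \cap W$, with a threshold that depends only on $\LL$.

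Outside $W$, we have $|4g\rho-1| \ge 4g\gamma > \gamma/\LL$. Proposition~\ref{p:asymptotic} with $\eps = \min(\LL^{-3},\gamma/\LL)$ shows that $\lambda-1$ has the sign of $4g\rho-1$ there as well, once $K \ge K_0(\LL,\gamma)$. Together with \eqref{e:sign}, this shows that $\lambda<1$ on $(-\infty,\mathfrak{M}_1)$, and that $\lambda-1$ has the sign of $\rho'(\mathfrak{M}_k)$ throughout the component with left endpoint $\mathfrak{M}_k$. Now (2) follows from Proposition~\ref{p:spectral}.
\end{proof}

\section{Estimates on the Self-Energy Density}\label{s:density}

In Section~\ref{s:contraction} we solve \eqref{e:rde} by the contraction principle. In Section~\ref{s:energy} we read off how the solution depends on $E$. The small parameter in both is
\[
\kappa = 4\LL^2 Kt \le \frac{4\LL^3}{\ln K},
\]
and we take $K$ large enough that $\kappa \le 1/2$.

\subsection{Contraction}\label{s:contraction}
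Definition~\ref{d:regular} gives $\|\rho\| \le \LL$ and $\|\rho'\| \le 2\LL^2$. Hence
\begin{equation}\label{e:shift}
\|\tau_y\rho - \tau_{y'}\rho\| \le 2\LL^2 \min\big(1,|y-y'|\big).
\end{equation}
Since $\int \min(1,t^4/u^2)\,du = 4t^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\int \min\big(1,t^2/|u|\big) \, |h(u)| \, du \le 2t\|h\|_2 \le 2t\|h\|.
\end{equation}
For $p \in \mathcal{P}$ and $n \le K$, let $\Sigma = \sum_{i=1}^n t^2/U_i$, where the $U_i$ are independent with density $p$. The density of $V_0-E-\Sigma$ is
\[
S_{E,n}(p) = \E[\tau_{E+\Sigma}\,\rho].
\]
It is continuous and belongs to $\mathcal{P}$.

\begin{lemma}\label{l:contraction}
For all $p,q \in \mathcal{P}$, $E \in \R$, and $n \le K$, we have $\|S_{E,n}(p) - S_{E,n}(q)\| \le \kappa\|p-q\|$.
\end{lemma}

\begin{proof}
Change the densities of $U_1,\dots,U_n$ from $q$ to $p$, one at a time. At the $i$-th step, condition on $y = E + \sum_{j \ne i} t^2/U_j$. Because $p-q$ has integral zero, the conditional expectation of $\tau_{E+\Sigma}\,\rho$ changes by
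\[
\int \big( \tau_{y+t^2/u}\,\rho - \tau_y\rho \big) \big(p(u)-q(u)\big) \, du.
\]
By \eqref{e:shift} and \eqref{e:cs}, this function has norm at most $4\LL^2 t\|p-q\|$. Average over $y$ and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rde}]
Any solution of \eqref{e:rde} is a mixture of translates of $\rho$, so it has a density in $\mathcal{P}$. The solutions are therefore the fixed points of $S_{E,K}$ in $\mathcal{P}$. By Lemma~\ref{l:contraction}, there is exactly one.
\end{proof}

\subsection{Dependence on the Energy}\label{s:energy}
We have $p_E = S_{E,K}(p_E)$ and $\rho_E = S_{E,K-1}(p_E)$, so the two densities can be treated together.

\begin{lemma}\label{l:density}
Fix $n \in \{K-1,K\}$ and set $f_E = S_{E,n}(p_E)$. For large $K$, the following statements hold.
\begin{enumerate}
\item For all $E$, we have $\|f_E - \tau_E\rho\| \le \LL\kappa$.
\item For all $E$ and $E'$, we have $\|f_{E'}-f_E\| \le 4\LL^2|E'-E|$.
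\item If \eqref{e:uphill} holds and $|x| \le (4\LL)^{-1}$, then
\[
f_E(x) \ge \frac{1}{8\LL^2}, \qquad f_{E'}(x)-f_E(x) \ge \frac{\delta}{2\LL}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Form $\Sigma$ from the density $p_E$. By subadditivity and \eqref{e:cs},
\begin{equation}\label{e:small}
\E\big[\min(1,|\Sigma|)\big] \le K \, \E\big[\min(1,t^2/|U_1|)\big] \le 2\LL Kt.
\end{equation}
Together with \eqref{e:shift}, this proves (1).

Next, write
\begin{equation}\label{e:difference}
f_{E'}-f_E = \E\big[\tau_{E'+\Sigma}\,\rho - \tau_{E+\Sigma}\,\rho\big] + \big( S_{E',n}(p_{E'}) - S_{E',n}(p_E) \big).
\end{equation}
By \eqref{e:shift} and Lemma~\ref{l:contraction}, the two terms have norms at most $2\LL^2|E'-E|$ and $\kappa\|p_{E'}-p_E\|$. Taking $n=K$ and using $\kappa \le 1/2$ gives $\|p_{E'}-p_E\| \le 4\LL^2|E'-E|$. For either value of $n$, the second term therefore has norm at most $4\LL^2\kappa|E'-E|$. This proves (2).

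In the setting of (3), the points $x+E$ and $x+E'$ lie in $[E_0-\LL^{-1},E_0+\LL^{-1}]$, at distance at least $(4\LL)^{-1}$ from its endpoints. Since $\rho \ge 0$ at the endpoints, the slope condition gives $\rho(x+E) \ge (4\LL^2)^{-1}$. The first bound then follows from (1).

The difference $\rho(x+E'+\Sigma)-\rho(x+E+\Sigma)$ is at least $\delta/\LL$ when $|\Sigma| \le (4\LL)^{-1}$, and it is always at least $-\LL\delta$. By \eqref{e:small} and Markov's inequality, $\P(|\Sigma|>(4\LL)^{-1}) \le 2\kappa$. Hence \eqref{e:difference} gives
\[
f_{E'}(x)-f_E(x) \ge \Big( \frac{1-2\kappa}{\LL} - 2\LL\kappa - 4\LL^2\kappa \Big)\delta,
\]
which is at least $\delta/(2\LL)$ for large $K$.
\end{proof}

\section{Identification of the Spectral Type}\label{s:spectral}

This section proves Proposition~\ref{p:spectral}; localization is treated in Section~\ref{s:loc} and delocalization in Section~\ref{s:deloc}. Both parts use the following consequence of \eqref{e:path}, on $\T$ or on a truncation of it of depth at least $L$. Suppose that every $\Gamma_v(E)^{-1}$ is real and has density $p_E$. Then, at $z=E$, the independent variables $X_0,\dots,X_L$ have densities $\rho_E,\dots,\rho_E,p_E$. In particular, $D(X_0,\dots,X_L) \ne 0$ almost surely, and
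\begin{equation}\label{e:moments}
\E\bigg[ \sum_{|v|=L} |R_{0v}(E)|^s \bigg] = \Phi_L(s;E).
\end{equation}

\subsection{Localization}\label{s:loc}
Let $E$ be a typical energy with $\lambda(E)<1$. By Definition~\ref{d:rate}, there is an $s \in [3/4,1)$ for which $\sum_L \Phi_L(s;E)<\infty$. (Each term is finite by Lemma~\ref{l:step} below.)

Let $(U_v)_{v \in \T}$ be independent variables with density $p_E$, independent of $\boldsymbol{V}$. Define $\bH^N$ by restricting $\bH$ to $\{|v| \le N\}$ and replacing $V_v$ by $E+U_v$ at each vertex with $|v|=N$. We mark its resolvent entries with a superscript $N$. At a leaf, $\Gamma_v^N(E)^{-1} = U_v$. By \eqref{e:schur}, \eqref{e:rde}, and induction toward the root, every $\Gamma^N_v(E)^{-1}$ is real with density $p_E$. Thus \eqref{e:moments} holds for $\bH^N$ and all $L \le N$.

Extend $\bH^N$ by zero to $\ell^2(\T)$. The finitely supported vectors form a core for $\bH$, and on each of them $\bH^N$ agrees with $\bH$ once $N$ is large. Therefore $\bH^N \to \bH$ in the strong resolvent sense \cite[Theorem VIII.25]{RS80}. By the spectral theorem, $\sum_u |R^N_{0u}(E+\iu\eta)|^2$ increases as $\eta$ decreases. For every $\eta>0$, it follows that
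\[
\bigg( \sum_u |R_{0u}(E+\iu\eta)|^2 \bigg)^{s/2}
\le \liminf_{N \to \infty} \bigg( \sum_{|u| \le N} |R^N_{0u}(E)|^2 \bigg)^{s/2}
\le \liminf_{N \to \infty} \sum_{|u| \le N} |R^N_{0u}(E)|^s.
\]
The right side does not depend on $\eta$. By Fatou's lemma and \eqref{e:moments}, its expectation is at most $\sum_L \Phi_L(s;E)$. We conclude that, almost surely,
\begin{equation}\label{e:sw}
\sup_{\eta>0} \sum_u |R_{0u}(E+\iu\eta)|^2 < \infty.
\end{equation}

Now fix any vertex $v$. All but finitely many vertices lie in one of the finitely many subtrees $\T_w$ with $|w| = |v|+1$. For $u \in \T_w$, the resolvent identity gives $R_{vu} = tR_{vw_-}R^{\T_w}_{wu}$, where $R^{\T_w}$ is the resolvent of the restriction of $\bH$ to $\T_w$. That restriction has the same law as $\bH$, so it satisfies \eqref{e:sw} with $w$ as the root. Since $E$ is typical, each entry of $R$ has a finite limit at $E$. Hence $\lim_{\eta \downarrow 0}\sum_u |R_{vu}(E+\iu\eta)|^2$ is almost surely finite. The first claim of Proposition~\ref{p:spectral} now follows from Lemma~\ref{l:criteria}(1).

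\subsection{Delocalization}\label{s:deloc}
Let $E$ be a typical energy with $\lambda(E)>1$, outside the null sets in Lemma~\ref{l:criteria}(3). We first recall the zero--one law of \cite[Lemma 4.1]{AW13}. All $\Gamma_w(E)$ have nonnegative imaginary part, so \eqref{e:schur} shows that $\Gamma_0(E)$ is real exactly when $\Gamma_w(E)$ is real for every child $w$ of the root. The probability $q$ of this event thus satisfies $q=q^K$, and so $q \in \{0,1\}$.

Suppose that $q=1$. Then $\Gamma_0(E)^{-1}$ solves \eqref{e:rde}, so by Lemma~\ref{l:rde} every $\Gamma_v(E)^{-1}$ has density $p_E$. Now \eqref{e:moments} gives $\varphi(1;E) = \ln\lambda(E)>0$. By Lemma~\ref{l:criteria}(3), $\Im\Gamma_0(E)>0$ almost surely, which is a contradiction.

Hence $q=0$, and almost surely $\Im\Gamma_v(E)>0$ for all $v$. The Schur complement formula for $R_{vv}^{-1}$ differs from \eqref{e:schur} only by a term from the parent of $v$, and that term has nonpositive imaginary part. Therefore $\Im (R_{vv}(E)^{-1}) \le \Im (\Gamma_v(E)^{-1}) < 0$, so $\Im R_{vv}(E)>0$. If $\lambda>1$ on $I$, then Lemma~\ref{l:criteria}(2) shows that the spectrum in $I$ is purely absolutely continuous. It fills $I$, because the spectral density $\pi^{-1}\Im R_{00}$ is positive almost everywhere on $I$. This completes the proof of Proposition~\ref{p:spectral}. \qed

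\section{Bounds on the Growth Rate}\label{s:bounds}

In Section~\ref{s:step} we control $Z_s$ by a recursion for two numbers. Section~\ref{s:asymptotic} uses it to prove Proposition~\ref{p:asymptotic}. Here and in Section~\ref{s:monotone}, we fix $a \in (t,1)$ and $s \in [3/4,1)$. Constants denoted by $C$ depend only on $\LL$ and $a$.

\subsection{Weighted Measures}\label{s:step}
For a positive measure $\nu$ on $\R$ that has a density $w$ outside $[-a,a]$, set
\[
\alpha(\nu) = \nu\big([-a,a]\big), \qquad \beta(\nu) = \bigg( \int_{|y|>a} w(y)^{3/2} \, dy \bigg)^{2/3}.
\]
We also define
\[
\sigma(dx) = |x|^{-s}\,dx, \qquad \Lambda = \int_{t^2/a \le |x| \le a} |x|^{-s}\,dx.
\]
Direct integration, using $3s/2 \ge 9/8$, gives
\begin{equation}\label{e:sigma}
\Lambda \le \alpha(\sigma) \le \frac{2}{1-s}, \qquad \beta(\sigma) \le C, \qquad \lim_{s \uparrow 1}\Lambda = 4\ln\frac{a}{t}.
\end{equation}

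Let $X_1,X_2,\dots$ be independent, with continuous densities $f_1,f_2,\ldots \in \mathcal{P}$. Put $D_j = D(X_1,\dots,X_j)$ and $Y_j = t^2D_{j-1}/D_j$, with $D_0=1$ and $D_{-1}=0$. The recurrence $D_j = X_jD_{j-1}-t^2D_{j-2}$ becomes
\begin{equation}\label{e:riccati}
D_j = D_{j-1}(X_j-Y_{j-1}), \qquad Y_j = \frac{t^2}{X_j-Y_{j-1}}.
\end{equation}
In particular, $D_j \ne 0$ almost surely. Let $\mu_j$ be the law of $Y_j$ weighted by $|D_j|^{-s}$, that is,
\[
\int \psi \, d\mu_j = \E\big[ |D_j|^{-s}\psi(Y_j) \big] \qquad \text{for measurable } \psi \ge 0.
\]
Then $\mu_0$ is the unit mass at $0$, and $\mu_j$ has total mass $Z_s(f_1,\dots,f_j)$. Integrating over $x = X_j-Y_{j-1}$ in \eqref{e:riccati} gives
\begin{equation}\label{e:transfer}
\int \psi \, d\mu_j = \int \psi(t^2/x)\,u_j(x)\,\sigma(dx), \qquad \text{where} \quad u_j(x) = \int f_j(x+y)\,\mu_{j-1}(dy).
\end{equation}
We abbreviate $\alpha_j = \alpha(\mu_j)$ and $\beta_j = \beta(\mu_j)$, so that $\alpha_0=1$ and $\beta_0=0$.

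\begin{lemma}\label{l:step}
Let $j \ge 1$, and suppose that $0 \le m \le f_j \le M$ on $[-2a,2a]$. Then
\begin{gather}
\beta_j \le C(\alpha_{j-1}+\beta_{j-1}), \label{e:beta}\\
m\Lambda\alpha_{j-1} \le \alpha_j \le \Lambda(M\alpha_{j-1}+\LL\beta_{j-1}) + C(\alpha_{j-1}+\beta_{j-1}), \label{e:alpha}\\
\alpha_j \le Z_s(f_1,\dots,f_j) \le C(1-s)^{-1}(\alpha_{j-1}+\beta_{j-1}). \label{e:mass}
\end{gather}
\end{lemma}

\begin{proof}
Split the integral defining $u_j$ at $|y|=a$. The part from $|y| \le a$ has $L^3$ and $L^\infty$ norms at most $\LL\alpha_{j-1}$. For $|x| \le a$, it lies between $m\alpha_{j-1}$ and $M\alpha_{j-1}$. The part from $|y|>a$ is nonnegative. By Young's inequality, its $L^3$ norm is at most $\|f_j\|_{3/2}\,\beta_{j-1}$ and its $L^\infty$ norm is at most $\|f_j\|_3\,\beta_{j-1}$. Hence
\begin{gather}
\max\big(\|u_j\|_3,\|u_j\|_\infty\big) \le \LL(\alpha_{j-1}+\beta_{j-1}), \label{e:unorm}\\
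m\alpha_{j-1} \le u_j(x) \le M\alpha_{j-1}+\LL\beta_{j-1} \qquad \text{for } |x| \le a. \label{e:unear}
\end{gather}
H\"older's inequality then gives
\begin{equation}\label{e:ufar}
\int_{|x|>a} u_j \, d\sigma \le \beta(\sigma)\|u_j\|_3 \le C(\alpha_{j-1}+\beta_{j-1}).
\end{equation}

The substitution $y=t^2/x$ in \eqref{e:transfer} shows that $\mu_j$ has density $t^{2-2s}|y|^{s-2}u_j(t^2/y)$. For $|y|>a$, this is at most $\|u_j\|_\infty/(a|y|)$, so \eqref{e:beta} follows from \eqref{e:unorm}. Next, \eqref{e:transfer} gives $\alpha_j = \int_{|x| \ge t^2/a} u_j\,d\sigma$, so \eqref{e:alpha} follows from \eqref{e:unear} and \eqref{e:ufar}. Finally, the total mass of $\mu_j$ is $\int u_j\,d\sigma$, so \eqref{e:mass} follows from \eqref{e:sigma}, \eqref{e:unorm}, and \eqref{e:ufar}.
\end{proof}

\subsection{Large-Degree Asymptotics}\label{s:asymptotic}

\begin{proof}[Proof of Proposition~\ref{p:asymptotic}]
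Let $m$ and $M$ be the smallest and largest values that $\rho_E$ and $p_E$ take on $[-2a,2a]$, and apply Lemma~\ref{l:step} to the sequence $\rho_E,\dots,\rho_E,p_E$. The lower bounds in \eqref{e:alpha} and \eqref{e:mass} give $\Phi_L(s;E) \ge (Kt^s)^L(m\Lambda)^{L+1}$. By \eqref{e:sigma}, we obtain for every $a \in (t,1)$ that
\begin{equation}\label{e:lower}
\lambda(E) \ge 4mKt\ln(a/t).
\end{equation}

Now fix $a = \eps/(16\LL^2)$, and take $K$ so large that $\ln(a/t) \ge 1$. Then $\Lambda \ge 1$ for $s$ near $1$, and \eqref{e:beta} and \eqref{e:alpha} combine to give
\[
\alpha_j + \sqrt{\Lambda}\,\beta_j \le \big(M\Lambda + C\sqrt{\Lambda}\big)\big(\alpha_{j-1}+\sqrt{\Lambda}\,\beta_{j-1}\big).
\]
Iterating this and using \eqref{e:mass}, we find that $\Phi_L(s;E) \le C(1-s)^{-1}(Kt^s)^L(M\Lambda+C\sqrt{\Lambda})^L$. Therefore
\begin{equation}\label{e:upper}
\lambda(E) \le 4MKt\ln(a/t) + CKt\sqrt{\ln(a/t)}.
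\end{equation}

By Lemma~\ref{l:density}(1), both $m$ and $M$ are within $2a\LL+\LL\kappa$ of $\rho(E)$. As $K \to \infty$, we have $Kt\ln(a/t)-g \to 0$ and $Kt\sqrt{\ln(a/t)} \to 0$, uniformly in $g \in (\LL^{-1},\LL)$. Thus \eqref{e:lower} and \eqref{e:upper} yield
\[
|\lambda(E)-4g\rho(E)| \le 8a\LL^2+o(1) = \eps/2+o(1),
\]
where the error tends to zero at a rate that depends only on $\LL$ and $\eps$.
\end{proof}

\section{Monotonicity of the Growth Rate}\label{s:monotone}

Section~\ref{s:convolution} gives a positivity property of measures that are concentrated near the origin. In Section~\ref{s:replacement} we apply it at each site of the path to prove Proposition~\ref{p:monotone}.

\subsection{A Convolution Inequality}\label{s:convolution}

\begin{lemma}\label{l:positive}
Let $b \in (0,1]$, and let $\nu_1,\nu_2,\nu_3$ be positive measures with $0<\alpha(\nu_i)<\infty$ and $\beta(\nu_i) \le b\,\alpha(\nu_i)$. Let $h$ be a continuous function with $\|h\|<\infty$ and $h \ge 7b\|h\|$ on $[-3a,3a]$. Then $h$ is integrable with respect to $\nu_1*\nu_2*\nu_3$, and
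\[
\int h \, d(\nu_1*\nu_2*\nu_3) \ge 0.
\]
\end{lemma}

\begin{proof}
After rescaling, we may write $\nu_i = \pi_i + w_i(y)\,dy$, where $\pi_i$ is a probability measure on $[-a,a]$ and $\|w_i\|_{3/2} \le b$. Expand the convolution into eight terms. The term $\pi_1*\pi_2*\pi_3$ is a probability measure on $[-3a,3a]$, so it contributes at least $7b\|h\|$. By Young's inequality, a term containing one, two, or three of the $w_i$ has a density of norm at most $b$ in $L^{3/2}$, $L^3$, or $L^\infty$, respectively. By H\"older's inequality, the integral of $|h|$ against each of these seven terms is at most $b\|h\|$.
\end{proof}

\subsection{Replacement}\label{s:replacement}

\begin{proof}[Proof of Proposition~\ref{p:monotone}]
We fix
\[
a = \frac{1}{12\LL}, \qquad m = \frac{1}{8\LL^2}, \qquad b = \frac{1}{140\LL^3},
\]
so that constants now depend only on $\LL$. By \eqref{e:sigma}, we can make $\Lambda$ exceed any such constant by taking $K$ large and then $s$ close to $1$. All densities $f_j$ in this proof are chosen among $\rho_E$, $\rho_{E'}$, $p_E$, and $p_{E'}$. By Lemma~\ref{l:density}(3), each of them is at least $m$ on $[-3a,3a]$.

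\smallskip
\emph{Step 1.} We claim that, for any such sequence of densities,
\begin{equation}\label{e:cone}
0<\alpha_j<\infty \quad \text{and} \quad \beta_j \le b\,\alpha_j \qquad \text{for all } j \ge 0.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then \eqref{e:beta} and \eqref{e:alpha} give $0<\alpha_j<\infty$ and
\[
\beta_j \le 2C\alpha_{j-1} \le \frac{2C}{m\Lambda}\,\alpha_j \le b\,\alpha_j,
\]
provided that $\Lambda \ge 2C/(mb)$. This proves \eqref{e:cone}. By \eqref{e:sigma}, we also have $\beta(\sigma) \le b\,\alpha(\sigma)$ once $\Lambda \ge C/b$.

\smallskip
\emph{Step 2.} We next isolate the dependence of $Z_s(f_1,\dots,f_n)$ on a single density $f_j$. Let $D_{j-1}$, $Y_{j-1}$, and $\mu_{j-1}$ be built from $X_1,\dots,X_{j-1}$ as in Section~\ref{s:step}. Let $D'$, $Y'$, and $\mu'$ be the corresponding objects for the reversed sequence $X_n,X_{n-1},\dots,X_{j+1}$. Either sequence may be empty. Expanding the determinant along row $j$ gives
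\[
D(X_1,\dots,X_n) = D_{j-1}\,D'\,(X_j-Y_{j-1}-Y').
\]
The pairs $(D_{j-1},Y_{j-1})$ and $(D',Y')$ and the variable $X_j$ are independent. Integrating over $x = X_j-Y_{j-1}-Y'$, we obtain
\begin{equation}\label{e:onesite}
Z_s(f_1,\dots,f_n) = \iiint f_j(x+y+y')\,\sigma(dx)\,\mu_{j-1}(dy)\,\mu'(dy') = \int f_j \, d(\sigma*\mu_{j-1}*\mu').
\end{equation}
The three measures do not depend on $f_j$. By Step 1, they satisfy the hypotheses of Lemma~\ref{l:positive}.

\smallskip
\emph{Step 3.} Let $(f,\tilde f)$ be either $(\rho_E,\rho_{E'})$ or $(p_E,p_{E'})$, and set
\[
h = \tilde f - \Big(1+\frac{\delta}{4\LL^2}\Big)f.
\]
Parts (2) and (3) of Lemma~\ref{l:density}, together with $\|f\| \le \LL$, give
\[
\|h\| \le 5\LL^2\delta, \qquad h \ge \frac{\delta}{2\LL}-\frac{\delta}{4\LL} = \frac{\delta}{4\LL} \ge 7b\|h\| \quad \text{on } [-3a,3a].
\]
By Lemma~\ref{l:positive} and \eqref{e:onesite}, replacing $f$ by $\tilde f$ at any one site multiplies $Z_s$ by at least $1+\delta/(4\LL^2)$. Doing this at each of the $L+1$ sites in turn yields
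\[
\Phi_L(s;E') \ge \Big(1+\frac{\delta}{4\LL^2}\Big)^{L+1}\Phi_L(s;E)
\]
for all $L$ and all $s$ close to $1$. The proposition follows on taking $L$-th roots and letting $L \to \infty$, then $s \uparrow 1$.
\end{proof}

\appendix

\section{Dependence of the Threshold on the Gap}\label{s:example}

This appendix justifies Remark~\ref{r:gap} by showing that $K_0$ in Theorem~\ref{t:main} cannot depend on $\LL$ alone. It is not used in the proof of that theorem. Consider the density
\[
\rho(x) = \frac{1}{3\pi}\bigg( \frac{2}{1+x^2} + \frac{1}{1+(x-10)^2} \bigg),
\]
and let $E_*$ maximize $\rho$ on $[5,\infty)$. Then $1<3\pi\rho(E_*)<1.08$, while $3\pi\rho(5)<1$. So $E_*>5$ and $\rho'(E_*)=0$. Define $g=g_K$ by $1/(4g_K) = \rho(E_*)+1/K$.

\begin{proposition}
There is an $\LL>1$ such that the following holds for all sufficiently large $K$. The pair $(\rho,g_K)$ is $\LL$-admissible and $\mathcal{E} \subset [-2,2]$, but the absolutely continuous spectrum of $\bH$ almost surely contains a neighborhood of $E_*$.
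\end{proposition}

For these pairs, the conclusion of Theorem~\ref{t:main} would make the spectrum pure-point on $(3,\infty)$. It therefore fails for arbitrarily large $K$ at a fixed value of $\LL$.

\begin{proof}
The density $\rho$ is a positive rational function with $\rho = O(x^{-2})$ and $\rho' = O(|x|^{-3})$, so it is $\LL$-regular for all large $\LL$. When $K$ is large, the level $3\pi/(4g_K)$ lies in $(1,1.1)$, whereas $3\pi\|\rho\|_\infty \ge 2$. By the choice of $g_K$, no point of $\mathcal{E}$ lies in $[5,\infty)$. For $x<5$, we have $(1+(x-10)^2)^{-1}<1/26$, so every $x \in \mathcal{E}$ satisfies $0.9<|x|<1.1$. Moreover, $3\pi|\rho'(x)| \ge 1/2$ for $1/2 \le |x| \le 3/2$. Hence $(\rho,g_K)$ is $\LL$-admissible for an $\LL$ that does not depend on $K$.

Take $a = (\ln K)^{-1/2}$ and $|E-E_*|<a$. In the rest of this proof, $C$ denotes an absolute constant. Since $\rho'(E_*)=0$ and $\rho''$ is bounded, we have $\rho(x+E) \ge \rho(E_*)-C/\ln K$ for $|x| \le 2a$. By Lemma~\ref{l:density}(1), both $\rho_E$ and $p_E$ are then at least $1/(4g_K)-C/\ln K$ on $[-2a,2a]$. The bound \eqref{e:lower}, which holds for every $a \in (t,1)$, gives
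\[
\lambda(E) \ge \Big(1-\frac{C}{\ln K}\Big)\Big(1+\frac{\ln\ln K - 2\ln g_K}{2\ln K}\Big).
\]
This exceeds $1$ when $K$ is large, and the claim follows from Proposition~\ref{p:spectral}.
\end{proof}

\end{document}
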